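\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\ZT}{\mathcal{Z}_{\F}}
\newcommand{\ZD}{\mathcal{Z}\text{-}\mathsf{DAG}_{\F}}
\newcommand{\ACD}{\mathcal{ACD}(\A)}
\newcommand{\ACDD}{\mathcal{ACD}\text{-}\mathsf{DAG}(\A)}
\newcommand{\Alt}{\mathsf{AltTree}}

\title{A Short Proof that the Alternating Cycle Decomposition\\ Is Computable in Polynomial Time}
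\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2024, Casares and Mascle proved that the Alternating Cycle Decomposition (ACD) of a Muller automaton can be computed in polynomial time from the Zielonka tree of its acceptance condition. They also proved that its DAG-version can be computed in polynomial time from the Zielonka DAG, or from the list of accepting sets. Their proof combines an algorithm with two size bounds, each established by its own argument.

We derive these results, with the same size bounds, from a single observation: every cycle in the ACD is a strongly connected component of the automaton restricted to some label of the Zielonka tree. The proof is self-contained.
\end{abstract}

\section{Introduction}

\subsection{Context}

\subparagraph*{The Zielonka tree and the Zielonka DAG.}
A Muller condition accepts or rejects a run according to the set of colours that it produces infinitely often. The Zielonka tree~\cite{Zie98} describes such a condition by recording how acceptance alternates as colours are removed. Merging equal labels gives the Zielonka DAG, which can be exponentially smaller. The DAG was studied as an input format for games by Hunter and Dawar~\cite{HD}, and for automata by Hugenroth~\cite{Hug23}.

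\subparagraph*{The ACD.}
The Alternating Cycle Decomposition, due to Casares, Colcombet and Fijalkow~\cite{CCF21}, records the same alternation for the cycles of an automaton. It gives an optimal transformation of Muller automata into parity automata, and it determines which simpler acceptance conditions an automaton can carry~\cite{CCFL24}. An algorithm for computing it and an experimental evaluation appear in~\cite{CDMRS22}.

\subparagraph*{The complexity of the ACD.}
An automaton may have exponentially many cycles, so the definition gives neither an efficient algorithm nor a useful size bound. Casares and Mascle~\cite{CM24} obtained both. Theirs is the only earlier proof we know of, and we refer to the version in Section~3 of their January 2024 preprint. It has three parts.
\begin{itemize}
\item A subroutine finds the children of a given ACD node, by running through the Zielonka DAG and decomposing restrictions of the cycle at that node.
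\item The size of the ACD is bounded by embedding the nodes that contain a fixed state into the Zielonka tree. This uses a lemma on families of colour sets whose pairwise unions change acceptance.
\item The size of the ACD-DAG needs a further argument, since the parts of a DAG below incomparable nodes may overlap. A predecessor is chosen for each node, distinct nodes are shown to have distinct sets of colours, and a collision of the embedding is then refuted by examining unions of cycles along a chosen branch.
\end{itemize}
For conditions given as lists, they first build the Zielonka DAG using~\cite{HD}.

\subsection{Contributions}

The theorems below are those of Casares and Mascle. Our contribution is their proof.

\begin{description}
\item[1. A description of the nodes of the ACD.]
For a state $q$ and a set of colours $X$, let $K_q(X)$ be the strongly connected component of $q$ when only transitions with colours in $X$ are kept. We show that every cycle of the ACD through $q$ is $K_q(X)$ for some label $X$ of the Zielonka tree (Lemma~\ref{lem:key} and Corollary~\ref{cor:labels}).

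\item[2. Both size bounds from the same lemma.]
The bound for the ACD-DAG, which is the most involved part of~\cite{CM24}, amounts to counting the pairs $(q,X)$. The bound for the ACD follows because $K_q$ is monotone (Proposition~\ref{prop:tree}).

\item[3. One algorithm for the three representations.]
We list the sets $K_q(X)$ once, and apply the definition of the ACD to this list. Any list of sets $X$ that includes the Zielonka labels will do, so an explicit condition need not be converted into a DAG.
\end{description}

Several ingredients come from earlier work. Deleting colours and taking strongly connected components is classical~\cite{EL87,CM99}, and is used for the ACD in~\cite{CDMRS22,CM24}. From~\cite{CM24} we keep two ideas: sending a cycle to a deepest Zielonka node that contains its colours, and counting with disjoint subtrees, one state at a time. What we add is that $K_q$ \emph{recovers} the cycle from that node. This replaces all the arguments about unions of colour sets and about injectivity.

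\section{Preliminaries}

\subsection{Muller automata and their cycles}

A \emph{Muller automaton} $\A$ has a finite set of states $Q$, an initial state, an input alphabet $\Sigma$ and transitions $\Delta\subseteq Q\times\Sigma\times Q$. Its acceptance condition consists of a finite non-empty set of colours $\Gamma$, a colouring $\col\colon\Delta\to\Gamma$ and a family $\F$ of non-empty subsets of $\Gamma$. We do not assume determinism. We put $|\A|=|Q|+|\Sigma|+|\Delta|+|\Gamma|$, which does not count the representation of $\F$.

A \emph{cycle} is the set of transitions of a non-empty closed path, which may repeat states and transitions. It is a cycle \emph{through} $q$ if this path visits $q$. Concatenating paths shows that a union of cycles through $q$ is a cycle through $q$.

The \emph{status} of a non-empty set $C\subseteq\Gamma$ is \emph{accepting} if $C\in\F$, and \emph{rejecting} otherwise. The status of a cycle $\ell$ is that of its set of colours $\col(\ell)$. ``Maximal'' always refers to inclusion.

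\subsection{The Zielonka tree and the Zielonka DAG}

\begin{definition}[\cite{Zie98}]
The \emph{Zielonka tree} $\ZT$ has a root labelled $\Gamma$. A node labelled $X$ has one child for each set that is maximal among the non-empty subsets of $X$ with status opposite to that of $X$, and the child is labelled by this set. Each node is marked with the status of its label.
\end{definition}

We write $\nu(m)$ for the label of a node $m$. A node is \emph{below} $m$ if it belongs to the subtree rooted at $m$; this includes $m$ itself. Merging the nodes that have the same label gives the \emph{Zielonka DAG} $\ZD$. For trees, forests and DAGs, $|\cdot|$ is the number of nodes.

We need one standard property of Zielonka trees, which is also used in~\cite{CM24}.

\begin{lemma}[Descent]\label{lem:descent}
Let $m$ be a node of $\ZT$ and let $\emptyset\neq C\subseteq\nu(m)$. Starting from $m$, move to a child whose label includes $C$ for as long as there is one, and let $m'$ be the node reached. Then every set $D$ with $C\subseteq D\subseteq\nu(m')$ has the status of $\nu(m')$.
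\end{lemma}
\begin{proof}
A set $D$ of the opposite status would be included in a maximal such subset of $\nu(m')$, that is, in the label of a child of $m'$. That label would include $C$.
\end{proof}

In particular, given the tree or the DAG, we find the status of a set $C$ in polynomial time by descending from the root, which takes at most $|\Gamma|$ moves.

\subsection{The Alternating Cycle Decomposition}

\begin{definition}[\cite{CCF21}]
The \emph{children} of a cycle $\ell$ are the cycles that are maximal among those included in $\ell$ with status opposite to that of $\ell$. The tree $\Alt(\ell)$ has a root labelled $\ell$, with one subtree $\Alt(\ell')$ for each child $\ell'$ of $\ell$. The \emph{Alternating Cycle Decomposition} $\ACD$ is the forest of the trees $\Alt(\ell)$, where $\ell$ ranges over the maximal cycles of $\A$. Each node is marked with the status of its label.
\end{definition}

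Merging the nodes that have the same label gives the \emph{ACD-DAG}, written $\ACDD$. We identify its nodes with their labels, so that its edges go from each cycle to its children.\footnote{In~\cite{CM24}, both DAGs are presented by their ancestor order. Since siblings are incomparable for inclusion, our edges are the covering pairs of that order, and each presentation is computable from the other in polynomial time.}

\section{Computation of the Alternating Cycle Decomposition}

\subsection{Statements of the results}

\begin{theorem}[Computation of the ACD~\cite{CM24}]\label{thm:tree}
From a Muller automaton $\A$ and the Zielonka tree $\ZT$ of its condition, one can compute $\ACD$ in time polynomial in $|\A|+|\ZT|$. Moreover, $|\ACD|\le|Q|\cdot|\ZT|$.
\end{theorem}

\begin{theorem}[Computation of the ACD-DAG~\cite{CM24}]\label{thm:dag}
From a Muller automaton $\A$ and the Zielonka DAG $\ZD$ of its condition, one can compute $\ACDD$ in time polynomial in $|\A|+|\ZD|$. If $\F$ is given instead as a list of sets, one can compute it in time polynomial in $|\A|+|\F|$. Moreover, $|\ACDD|\le|Q|\cdot|\ZD|$.
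\end{theorem}

Casares and Mascle combine these theorems with~\cite{CCFL24} to obtain polynomial-time algorithms for the ACD-parity-transform and, for deterministic automata, for typeness and the parity index. Those deductions apply unchanged.

\subsection{Main algorithm}

For $q\in Q$ and $X\subseteq\Gamma$, define
\[
K_q(X)=\bigcup\,\{\ell \mid \ell \text{ is a cycle through } q \text{ and } \col(\ell)\subseteq X\}.
\]
If it is non-empty, $K_q(X)$ is the \emph{largest cycle through $q$ with all its colours in $X$}. It is monotone in $X$, and the maximal cycles of $\A$ are the non-empty sets $K_q(\Gamma)$. To compute $K_q(X)$, delete the transitions with colours outside $X$, and take the remaining transitions that lie inside the strongly connected component of $q$.

Algorithm~\ref{alg} follows the definition of the ACD-DAG, but considers only cycles of this form.

\begin{algorithm}[ht]
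\caption{The ACD-DAG from a list of candidate cycles}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $\A$; a list $\X$ of subsets of $\Gamma$ containing every label of $\ZT$; a test for the status of a set of colours.
\State $\K\gets\{K_q(X)\mid q\in Q,\ X\in\X\}\setminus\{\emptyset\}$; mark each cycle of $\K$ with its status.
\State For each $\ell\in\K$, draw an edge from $\ell$ to every maximal element of
\Statex \qquad $\K_\ell=\{\ell'\in\K\mid \ell'\subseteq\ell,\text{ and }\ell',\ell\text{ have opposite statuses}\}$.
\State \Return the part of this graph that is reachable from the non-empty sets $K_q(\Gamma)$.
\end{algorithmic}
\end{algorithm}

\begin{example}
Let $\Gamma=\{1,2,3\}$ and let $\F$ consist of the two-element sets. Every non-empty subset of $\Gamma$ is then a label of $\ZT$. Take a loop $e_1$ on a state $p$, a transition $e_2$ from $p$ to a second state $r$, and a transition $e_3$ from $r$ to $p$, with $\col(e_i)=i$. The list $\K$ has three elements:
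\[
K_p(\Gamma)=\{e_1,e_2,e_3\},\qquad K_p(\{2,3\})=\{e_2,e_3\},\qquad K_p(\{1,2\})=\{e_1\}.
\]
Only the second is accepting; note that $K_q(X)$ need not have the status of $X$. The only edge goes from the first cycle to the second, and line~3 discards $\{e_1\}$.
\end{example}

\subsection{Correctness and complexity analysis}

Both theorems rest on the following lemma.

\begin{lemma}[Main lemma]\label{lem:key}
Let $m$ be a node of $\ZT$ such that $\ell=K_q(\nu(m))$ is non-empty, and let $\ell'$ be a child of $\ell$ through $q$. Then $\ell'=K_q(\nu(m'))$ for some node $m'$ below $m$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:descent} to $m$ and $C=\col(\ell')\subseteq\nu(m)$. Let $m'$ be the node reached, and put $k=K_q(\nu(m'))$. Since $\col(\ell')\subseteq\nu(m')\subseteq\nu(m)$, the definition of $K_q$ gives
\[
\ell'\subseteq k\subseteq\ell
\qquad\text{and}\qquad
\col(\ell')\subseteq\col(k)\subseteq\nu(m').
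\]
By the second chain and Lemma~\ref{lem:descent}, the cycles $k$ and $\ell'$ have the same status. By the first chain and the maximality of the child $\ell'$, they are equal.
\end{proof}

\begin{corollary}\label{cor:labels}
Every cycle through $q$ that labels a node of $\ACD$ equals $K_q(X)$ for some label $X$ of $\ZT$. Hence $|\ACDD|\le|Q|\cdot|\ZD|$.
\end{corollary}
\begin{proof}
We use induction on the depth of the node. A maximal cycle through $q$ is $K_q(\Gamma)$. For any other node, the label of the parent is also a cycle through $q$, and Lemma~\ref{lem:key} applies. The bound follows by counting the pairs $(q,X)$.
\end{proof}

\begin{proposition}\label{prop:alg}
Algorithm~\ref{alg} returns $\ACDD$. It makes at most $|Q|\cdot|\X|$ status tests, and otherwise runs in time polynomial in $|\A|+|\X|$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:labels}, $\K$ contains all the nodes of $\ACDD$. Let $\ell$ be one of them. Every child of $\ell$ belongs to $\K_\ell$, and every element of $\K_\ell$ is included in a child of $\ell$. As the children are pairwise incomparable, they are exactly the maximal elements of $\K_\ell$. So line~2 gives $\ell$ the correct edges. Line~3 starts from the maximal cycles, and therefore returns $\ACDD$.

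Line~1 takes one decomposition into strongly connected components for each $X\in\X$, and one status test for each of the at most $|Q|\cdot|\X|$ elements of $\K$. Line~2 takes $O(|\K|^3)$ inclusion tests, and line~3 is a graph search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
The size bound is in Corollary~\ref{cor:labels}. Given $\ZD$, apply Proposition~\ref{prop:alg} to the list of its labels, testing status by descent. Given $\F$ as a list, test status by looking it up, and take
\[
\X=\{\Gamma\}\cup\F\cup\{X\setminus\{c\}\mid X\in\F,\ c\in X\}.
\]
This list has at most $1+|\F|(1+|\Gamma|)$ elements, and it contains every label of $\ZT$. Indeed, let $Y\neq\Gamma$ be a rejecting label, and let $c$ be a colour in the label of its parent but not in $Y$. By maximality of $Y$, we have $Y\cup\{c\}\in\F$.\footnote{This observation is not new: it is used in~\cite[Section~5]{CM24} to count branches, and the polynomial bound that it gives on $|\ZD|$ is known from~\cite{HD}.}
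\end{proof}

\subsection{Upper bound on the size of the ACD}

It remains to check that unfolding the ACD-DAG does not create too many nodes.

\begin{proposition}\label{prop:tree}
For each state $q$, at most $|\ZT|$ nodes of $\ACD$ are labelled by a cycle through $q$. Hence $|\ACD|\le|Q|\cdot|\ZT|$.
\end{proposition}
\begin{proof}
Let $t(\ell)$ be the number of nodes of $\Alt(\ell)$ labelled by a cycle through $q$, and let $z(m)$ be the number of nodes below $m$ in $\ZT$. We show by induction on $z(m)$ that
\[
t(\ell)\le z(m)\qquad\text{whenever }\ell=K_q(\nu(m))\neq\emptyset .
\]
Let $\ell_1,\dots,\ell_r$ be the children of $\ell$ through $q$, where $r\geq 0$. The other children contribute nothing to $t(\ell)$. By Lemma~\ref{lem:key}, $\ell_i=K_q(\nu(m_i))$ for some $m_i$ below $m$, and $m_i\neq m$ because $\ell_i\neq\ell$. If $m_j$ were below $m_i$ for some $j\neq i$, monotonicity of $K_q$ would give $\ell_j\subseteq\ell_i$, which is impossible for distinct children. So the subtrees rooted at $m_1,\dots,m_r$ are pairwise disjoint and do not contain $m$, and
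\[
t(\ell)=1+\sum_{i=1}^r t(\ell_i)\le 1+\sum_{i=1}^r z(m_i)\le z(m).
\]
Any node of $\ACD$ labelled by a cycle through $q$ lies in $\Alt(K_q(\Gamma))$, so taking for $m$ the root of $\ZT$ proves the first claim. The second follows by summing over $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Apply Proposition~\ref{prop:alg} to the list of labels of $\ZT$, testing status by descent, and unfold the resulting DAG from its roots. Unfolding takes polynomial time per node produced, and by Proposition~\ref{prop:tree} it produces at most $|Q|\cdot|\ZT|$ nodes.
\end{proof}

\section{Conclusion}

A cycle of the ACD is determined by any one of its states together with a label of the Zielonka tree, and it depends monotonically on that label. The first fact gives the algorithm and the bound on the ACD-DAG, and the second gives the bound on the ACD.

The algorithm reads the acceptance condition only through a status test and a list containing the Zielonka labels. It therefore computes the ACD-DAG in polynomial time for any representation of Muller conditions that provides these two in polynomial time.

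\begin{thebibliography}{10}

\bibitem{CM99}
O.~Carton and R.~Maceiras.
Computing the Rabin index of a parity automaton.
\emph{RAIRO Theoretical Informatics and Applications}, 33(6):495--505, 1999.

\bibitem{CCF21}
A.~Casares, T.~Colcombet and N.~Fijalkow.
Optimal transformations of games and automata using Muller conditions.
In \emph{ICALP}, 2021. See also arXiv:2011.13041.

\bibitem{CCFL24}
A.~Casares, T.~Colcombet, N.~Fijalkow and K.~Lehtinen.
From Muller to parity and Rabin automata: Optimal transformations preserving (history) determinism.
\emph{TheoretiCS}, 3, article~12, 2024.

\bibitem{CDMRS22}
A.~Casares, A.~Duret-Lutz, K.~J.~Meyer, F.~Renkin and S.~Sickert.
Practical applications of the Alternating Cycle Decomposition.
In \emph{TACAS}, 2022.

\bibitem{CM24}
A.~Casares and C.~Mascle.
The complexity of simplifying $\omega$-automata through the Alternating Cycle Decomposition.
In \emph{MFCS}, LIPIcs~306, article~35, 2024. Section numbers refer to the preprint arXiv:2401.03811, January 2024.

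\bibitem{EL87}
E.~A.~Emerson and C.-L.~Lei.
Modalities for model checking: Branching time logic strikes back.
\emph{Science of Computer Programming}, 8(3):275--306, 1987.

\bibitem{Hug23}
C.~Hugenroth.
Zielonka DAG acceptance and regular languages over infinite words.
In \emph{DLT}, 2023.

\bibitem{HD}
P.~Hunter and A.~Dawar.
Complexity bounds for Muller games.
Manuscript, 2008. Extended abstract: Complexity bounds for regular games, in \emph{MFCS}, 2005.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\emph{Theoretical Computer Science}, 200(1--2):135--183, 1998.

\end{thebibliography}

\end{document}
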